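\documentclass{amsart}

\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\C{\mathcal C}
\def\ep{\varepsilon}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Embeddings into $\C(K,E)$ spaces and height of $K$]
{Embeddings into $\C(K,E)$ spaces and height of $K$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K_1,K_2$ be compact Hausdorff spaces and let $E$ be a Banach space with no subspace isomorphic to $c_0$. We show that if $ht(K_2)\leq\gamma+1$ and $ht(K_1)>\gamma m+1$ for an ordinal $\gamma$ and a positive integer $m$, then every isomorphic embedding of $\C(K_1)$ into $\C(K_2,E)$ has distortion at least $2m+1$. The proof consists of one short transfinite induction and a telescoping sum. It yields the theorem of Rondo\v s and Somaglia on the heights of $K_1$ and $K_2$, with a slightly better constant.
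\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. Compact spaces are Hausdorff, Banach spaces are real, and $\en=\{1,2,\ldots\}$. If $K$ is compact and $E$ is a Banach space, $\C(K,E)$ is the space of continuous maps from $K$ to $E$ with the supremum norm, and $\C(K)=\C(K,\er)$. The \emph{distortion} of an isomorphic embedding $T$ is $\norm{T}\norm{T^{-1}}$, where $T^{-1}$ is defined on the range of $T$. The \emph{Banach--Mazur distance} $d_{BM}$ of two Banach spaces is the infimum of the distortions of isomorphisms of one onto the other.

The \emph{derivatives} of a compact space $K$ are defined as usual: $K^{(0)}=K$, the set $K^{(\alpha+1)}$ consists of the accumulation points of $K^{(\alpha)}$, and intersections are taken at limit ordinals. The \emph{height} $ht(K)$ is the first ordinal $\alpha$ with $K^{(\alpha)}=\emptyset$. If there is no such ordinal, we put $ht(K)=\infty$, a symbol larger than all ordinals. Thus $ht(K)>\alpha$ means precisely that $K^{(\alpha)}\neq\emptyset$. By compactness, the height of a nonempty compact space is never a limit ordinal. For a nonzero ordinal $\alpha$, let $\Gamma(\alpha)$ be the least power of $\omega$ that is at least $\alpha$, and let $\Gamma(\infty)=\infty$. The ordinals below a given power of $\omega$ are closed under addition. For $m\in\en$, the product $\gamma m$ is the sum $\gamma+\dots+\gamma$ with $m$ terms.

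The relation between the height of $K$ and the Banach space $\C(K)$ goes back to Bessaga and Pe\l czy\'nski \cite{BP60}, who showed that, for infinite countable compact spaces, $\Gamma(ht(K))$ is a complete isomorphic invariant of $\C(K)$. On the quantitative side, Gordon \cite{Gordon} proved that an isomorphism of distortion less than $3$ preserves the cardinality of every derivative. Vector-valued versions of his theorem are due to Candido and Galego \cite{CG3} and to Galego and Rinc\'on-Villamizar \cite{GV}. Lower bounds that grow with the height were obtained by Candido and Galego \cite{CGomega} for the distance from $\C([0,\omega])$, by Candido \cite{Candido} for embeddings into $c_0$-sums of a space not containing $c_0$, and by Rondo\v s \cite{R1} for two compact spaces of finite height. For arbitrary heights, Rondo\v s and Somaglia proved the following.

\begin{thm}[{\cite[Theorem 1.1]{RS}}]
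\label{RS}
Suppose that $K_1$ and $K_2$ are infinite compact spaces, that the Banach space $E$ contains no copy of $c_0$, and that $T:\C(K_1)\to\C(K_2,E)$ is an isomorphic embedding. Then:
\begin{itemize}
\item[(a)] Whenever an ordinal $\alpha$ and positive integers $n>k$ satisfy
\[\omega^\alpha k<ht(K_2)\leq\omega^\alpha(k+1)\quad\text{and}\quad ht(K_1)>\omega^\alpha n,\]
we have $\norm{T}\norm{T^{-1}}\geq\max\{3,\frac{2n-k}{k}\}$.
\item[(b)] $\Gamma(ht(K_1))\leq\Gamma(ht(K_2))$.
\end{itemize}
\end{thm}

The proof in \cite{RS} establishes three statements by a simultaneous transfinite induction. It involves an averaging argument and an inner induction that controls the intersections of level sets, and it takes the bound $3$ from earlier papers. Estimates of this type have since been extended to nonscattered spaces by means of cardinal invariants of the derivatives \cite{R2}. Exact distances for certain pairs of ordinal intervals were found in \cite{CHRS}.

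The aim of this note is to give a short proof of Theorem \ref{RS}, including the bound $3$. We deduce it from a stronger statement.

\begin{thm}
\label{main}
Let $K_1,K_2$ be compact spaces, let $E$ be a Banach space containing no copy of $c_0$, and let $T:\C(K_1)\to\C(K_2,E)$ be an isomorphic embedding. If $\gamma$ is an ordinal and $m\in\en$ is such that
\[ht(K_2)\leq\gamma+1\quad\text{and}\quad ht(K_1)>\gamma m+1,\]
then $\norm{T}\norm{T^{-1}}\geq 2m+1$.
\end{thm}

Under the hypotheses of Theorem \ref{RS}(a), this gives the bound $2\lceil n/k\rceil-1$. It is never smaller than the bound stated there, and it is larger when $n>2k$ and $k$ does not divide $n$. Since $\C(K)$ is isometric to a subspace of $\C(K,E)$ for $E\neq\{0\}$, we also have the following consequence.

\begin{cor}
Let $E_1,E_2$ be nonzero Banach spaces containing no copy of $c_0$. If $K_1$, $K_2$, $\gamma$ and $m$ are as in Theorem \ref{main}, then
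\[d_{BM}(\C(K_1,E_1),\C(K_2,E_2))\geq 2m+1.\]
\end{cor}

We do not claim that the constant $2m+1$ is optimal, but the assumption on $K_1$ cannot be relaxed to $ht(K_1)\geq\gamma m+1$. Indeed, if $\gamma$ is a countable power of $\omega$, then by \cite{CHRS} the distance between $\C([0,\omega^{\gamma m}])$ and $\C([0,\omega^{\gamma}])$ equals $m+\sqrt{(m-1)(m+3)}$, which is less than $2m+1$.

Let us explain where the simplification comes from. The induction in \cite{RS} produces one bump function whose image under $T$ is small on the whole of a given compact subset of $K_2$, and this is what requires averaging. However, the final norm estimate takes place at a single point $y\in K_2$. It is therefore enough to have two bump functions $f\leq g$ such that, for each $y$, \emph{some} function between $f$ and $g$ has a small image at $y$. This weaker property is obtained by removing one derivative at a time.

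Most of the ingredients have antecedents. Lemma \ref{finite} below is essentially \cite[Lemma 2.1]{RS}, which in turn goes back to \cite{GV} and \cite{R1}. Testing $T$ on nested bump functions with coefficients $1$ and $2$ is Gordon's idea, developed further in \cite{CGomega,Candido,R1,RS}. The induction in Proposition \ref{between} is of the kind used for distortion less than $3$ in \cite{Gordon,CG3,GV} and for positive embeddings in \cite[Proposition 2.3]{CHRS}. Our contribution is to formulate that induction for an arbitrary bounded operator, so that it can be applied $m$ times in succession.

\section{The proofs}

Apart from Urysohn's lemma, the only result we use without proof is the following classical theorem of Bessaga and Pe\l czy\'nski \cite{BP58} (see also \cite[Section 2.4]{AK}): \emph{if a Banach space $E$ contains no copy of $c_0$, and $(e_j)$ is a sequence in $E$ with $\sum_j\abs{\la e^*,e_j\ra}<\infty$ for every $e^*\in E^*$, then $\sum_j e_j$ converges in norm. In particular, $\norm{e_j}\to0$.}

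Two properties of derivatives follow directly from the definition. If $L\subseteq M$ are compact, then $L^{(\delta)}\subseteq L\cap M^{(\delta)}$. If $L$ is compact and $L^{(\delta+1)}=\emptyset$, then $L^{(\delta)}$ is finite.

Fix compact spaces $K_1,K_2$, a Banach space $E$ containing no copy of $c_0$, a bounded linear operator $T:\C(K_1)\to\C(K_2,E)$, and $\ep>0$. For $f\in\C(K_1)$ we consider the compact set
\[S(f)=\{y\in K_2:\norm{Tf(y)}\geq\ep\}.\]
Given an ordinal $\beta$, we call $f\in\C(K_1,[0,1])$ a \emph{$\beta$-bump} if $f=1$ on a neighbourhood of some point of $K_1^{(\beta)}$. A $\beta$-bump is also a $\beta'$-bump for every $\beta'\leq\beta$.

The first lemma is the only place where the assumption on $E$ is used.

\begin{lemma}
\label{finite}
If $g$ is a $(\beta+1)$-bump and $F\subseteq K_2$ is finite, then there is a $\beta$-bump $f\leq g$ with $S(f)\cap F=\emptyset$.
\end{lemma}

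\begin{proof}
Let $g=1$ on an open neighbourhood $V_0$ of $x\in K_1^{(\beta+1)}$. For $j=1,2,\ldots$, choose a point $x_j\in V_{j-1}\cap K_1^{(\beta)}$ different from $x$, and disjoint open sets $U_j,V_j\subseteq V_{j-1}$ with $x_j\in U_j$ and $x\in V_j$. The sets $U_j$ are pairwise disjoint subsets of $V_0$, so Urysohn's lemma gives $\beta$-bumps $f_j\leq g$ vanishing outside $U_j$. Every finite sum $\sum\pm f_j$ has norm at most $1$, and hence
\[\sum_{j=1}^\infty\abs{\la e^*,Tf_j(y)\ra}\leq\norm{e^*}\norm{T},\qquad y\in K_2,\ e^*\in E^*.\]
By the Bessaga--Pe\l czy\'nski theorem, $\norm{Tf_j(y)}\to0$ for each $y\in K_2$. As $F$ is finite, $f=f_j$ works for $j$ large enough.
\end{proof}

Next we pass from finite sets to compact sets of arbitrary height.

\begin{prop}
\label{between}
Let $F\subseteq K_2$ be finite, let $L\subseteq K_2$ be compact with $L^{(\gamma)}=\emptyset$, and let $g$ be a $(\beta+\gamma)$-bump with $S(g)\cap F=\emptyset$. Then there is a $\beta$-bump $f\leq g$ with $S(f)\cap F=\emptyset$ and with the following property: for each $y\in L$ there is $h\in\C(K_1)$ such that
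\[f\leq h\leq g\quad\text{and}\quad\norm{Th(y)}<\ep.\]
\end{prop}

\begin{proof}
We keep $F$ and $\beta$ fixed and use induction on $\gamma$. If $\gamma=0$, then $L$ is empty and we take $f=g$. If $\gamma$ is a limit ordinal, then by compactness $L^{(\delta)}=\emptyset$ for some $\delta<\gamma$, and the inductive hypothesis applies.

Let $\gamma=\delta+1$. The set $L^{(\delta)}$ is finite, so Lemma \ref{finite} gives a $(\beta+\delta)$-bump $g'\leq g$ such that $S(g')$ is disjoint from $F\cup L^{(\delta)}$. The compact set $L'=L\cap S(g')$ then satisfies $(L')^{(\delta)}\subseteq L'\cap L^{(\delta)}=\emptyset$. Let $f\leq g'$ be the $\beta$-bump given by the inductive hypothesis for $L'$ and $g'$. For $y\in L'$, the same hypothesis supplies $h$. For $y\in L\setminus L'$, take $h=g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ep>0$ be arbitrary. The set $F=K_2^{(\gamma)}$ is finite and the constant function $1$ is a $(\gamma m+1)$-bump. By Lemma \ref{finite}, there is a $\gamma m$-bump $g_0$ with $S(g_0)\cap F=\emptyset$.

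Suppose that $1\leq i\leq m$ and that $g_{i-1}$ is a $\gamma(m-i+1)$-bump with $S(g_{i-1})\cap F=\emptyset$. The set $L=S(g_{i-1})$ satisfies $L^{(\gamma)}\subseteq L\cap F=\emptyset$. So Proposition \ref{between}, with $\beta=\gamma(m-i)$, gives a $\gamma(m-i)$-bump $g_i\leq g_{i-1}$ with $S(g_i)\cap F=\emptyset$, such that for each $y\in K_2$ there is $h_i\in\C(K_1)$ with
\begin{equation}
\label{h}
g_i\leq h_i\leq g_{i-1}\quad\text{and}\quad\norm{Th_i(y)}<\ep.
\end{equation}
(For $y\notin L$ one takes $h_i=g_{i-1}$.) This defines $g_0\geq g_1\geq\dots\geq g_m$.

Put $g=1+2\sum_{i=1}^m g_i$. All the $g_i$ equal $1$ at any point where $g_m$ does, so $\norm{g}=2m+1$. Choose $y\in K_2$ with $\norm{Tg(y)}=\norm{Tg}$, and choose $h_1,\ldots,h_m$ satisfying \eqref{h} for this $y$. Since
\[0\leq\sum_{i=1}^m(h_i-g_i)\leq\sum_{i=1}^m(g_{i-1}-g_i)=g_0-g_m\leq1,\]
the function $u=g-2\sum_{i=1}^m h_i=1-2\sum_{i=1}^m(h_i-g_i)$ has norm at most $1$. Therefore
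\[\frac{2m+1}{\norm{T^{-1}}}\leq\norm{Tg(y)}\leq\norm{Tu(y)}+2\sum_{i=1}^m\norm{Th_i(y)}\leq\norm{T}+2m\ep.\]
Letting $\ep\to0$ completes the proof.
\end{proof}

What remains is ordinal arithmetic.

\begin{proof}[Proof of Theorem \ref{RS}]
If $ht(K_2)=\infty$, there is nothing to prove. Otherwise write $ht(K_2)=\gamma+1$.

(a) Let $m=\lceil n/k\rceil-1$, so that $m\geq1$ and $km+1\leq n$. By assumption, $\gamma=\omega^\alpha k+\delta$ for some $\delta<\omega^\alpha$. Since $\delta+\omega^\alpha=\omega^\alpha$, we have $\gamma m=\omega^\alpha km+\delta$, and thus
\[\gamma m+1\leq\omega^\alpha(km+1)\leq\omega^\alpha n<ht(K_1).\]
Theorem \ref{main} now gives
\[\norm{T}\norm{T^{-1}}\geq2\left\lceil\frac nk\right\rceil-1\geq\max\left\{3,\frac{2n-k}{k}\right\}.\]

(b) Choose $m\in\en$ with $2m+1>\norm{T}\norm{T^{-1}}$. By Theorem \ref{main}, $ht(K_1)\leq\gamma m+1$. Since $\Gamma(ht(K_2))$ is a power of $\omega$ greater than $\gamma$, it is also greater than $\gamma m$. Hence $ht(K_1)\leq\Gamma(ht(K_2))$, and so $\Gamma(ht(K_1))\leq\Gamma(ht(K_2))$.
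\end{proof}

\end{document}
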